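\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{exa}[thm]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}

\title[Homogeneous derivations on $\C^*$-surfaces]{A short proof of the
classification of homogeneous locally nilpotent derivations on
$\C^*$-surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14R20, 13N15, 14R05}
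\keywords{Locally nilpotent derivation, slice, graded algebra, normal
affine surface}

\begin{document}

\begin{abstract}
Flenner and Zaidenberg classified the homogeneous locally nilpotent
derivations on normal affine surfaces with a $\C^*$-action. We give a
short, elementary proof of their classification. After one invariant
is inverted, the coordinate ring becomes $\C[v,v^{-1},z]$ and the
derivation becomes $\p/\p z$, unless it is of fiber type. Normality
then recovers the surface from orders of vanishing on the line $v=1$.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

Let $V=\Spec A$ be a normal affine surface over $\C$. An action on $V$
of a semidirect product $\C^*\ltimes\C_+$ amounts to a grading
$A=\bigoplus_{n\in\Z}A_n$ together with a homogeneous locally nilpotent
derivation $\p$. Flenner and Zaidenberg \cite[\S 3]{FZ3} determined all
such pairs $(A,\p)$, and thereby all normal affine surfaces on which an
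algebraic group has an open orbit. Their result was extended to torus
actions of complexity one by Liendo \cite{Li} (see also \cite{AL}, and
\cite{AHHL} for an approach through Cox rings), to perfect fields by
Langlois and Liendo \cite{LL}, and to arbitrary fields by Langlois
\cite{La}.

The proofs in \cite{FZ3,Li,LL,La} follow a common plan. One first
presents $A$ by divisors on a curve, using the
Dolgachev--Pinkham--Demazure (DPD) construction or its polyhedral
version. One then makes a divisor integral by a ramified cyclic
covering, lifts $\p$ to the normalized covering, computes there, and
descends.

The purpose of this note is to show that for surfaces none of these
steps is needed if one starts from the derivation instead. Apart from
the easy case in which $\ker\p=A_0$, a homogeneous slice gives
$$
A\subseteq A[v^{-1}]=R:=\C[v,v^{-1},z],\qquad \p=\p/\p z,
$$
where $\deg v=d>0$, $\deg z=-e$ and $e=\deg\p$ (Proposition
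\ref{slice}). So $\p$ is known from the outset, and it remains to find
the subring $A$ of $R$. In each case this is a computation of an
integral closure.

\smallskip

{\em Elliptic case}: After a monomial change of variables, $A$ lies in
a polynomial ring $\C[X,Y]$ and contains a power of $X$ and a
nonconstant polynomial monic in $Y$. Hence $V$ is a cyclic quotient of
the plane (Theorem \ref{ell}).

\smallskip

{\em Parabolic case}: Here $A=R_{\ge0}$, the integral closure of
$\C[t,v]$ with $t=v^ez^d$ (Theorem \ref{par}).

\smallskip

{\em Hyperbolic case}: This is the main theorem
\cite[Theorem 3.22]{FZ3}; see Theorem \ref{main} below. We may assume
that $e\ge0$. Then $A$ is the integral closure of $\C[t,v,g]$ for a
single element $g$ of negative degree $-N$. Let $NE$ be the divisor of
zeros of $g$ on the line $v=1$. An element of $R_{-m}$ belongs to $A$
exactly when its divisor on this line is at least $mE$. Differentiation
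lowers a positive order of vanishing by $1$, and it lowers the required
order at a point $b$ by $eE(b)$. So $\p$ preserves $A$ if and only if
$eE(b)\ge1$ on the support of $E$. These are the inequalities of
Flenner and Zaidenberg.

\smallskip

The theorems are those of \cite{FZ3}, and several ingredients of the
proof are also known. The slice construction is classical
\cite[Chapter 1]{Fr}. Its homogeneous form, together with the structure
of the kernel found in \cite{FZ3,Li}, serves in \cite[Lemma 2.1]{La} to
identify the base curve. Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}
use a slice on a level set of a homogeneous invariant to study
$\C_+$-actions on affine cones. For $d=1$ our estimate of orders is the
one in the proof of \cite[Lemma 3.21]{FZ3}. What we add is that the
slice and normality determine $A$ completely. The DPD presentation then
comes out as a conclusion, and one estimate covers all $d$. In the
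three cases above we use nothing beyond Gauss' lemma and the finiteness
of integral closure.

Section 1 contains the definitions and the slice argument, and Section
2 the classification. In Section 3 we deduce the existence criterion
and the equations given in \cite{FZ3}. Section 4 compares the two
proofs and works out an example.

\section{Graded rings and homogeneous slices}

\begin{defi}\label{pair}
A {\em pair} $(A,\p)$ consists of a normal two-dimensional graded
domain $A=\bigoplus_{n\in\Z}A_n$ of finite type over $\C$ and a nonzero
locally nilpotent $\C$-derivation $\p$ of $A$, homogeneous of some
degree $e$. We assume that $A_{>0}\ne0$ and that the grading is
effective, i.e., the $n$ with $A_n\ne0$ generate $\Z$. Isomorphisms of
pairs are graded isomorphisms that commute with the derivations.

The pair is {\em elliptic} if $A_{<0}=0$ and $A_0=\C$, {\em parabolic}
if $A_{<0}=0$ and $A_0\ne\C$, and {\em hyperbolic} if $A_{<0}\ne0$. In
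the hyperbolic case we require $e\ge0$, as in \cite{FZ3}; this can be
arranged by reversing the grading. A parabolic pair with $\p(A_0)=0$ is
of {\em fiber type}. All other pairs are called {\em horizontal}.
\end{defi}

\begin{nota}\label{dpd}
Let $C=\Spec A_0$ be a smooth affine curve with function field $K_0$,
and let $u$ be a variable of degree $1$. For a $\Q$-divisor $D$ on $C$,
the graded ring $A_0[D]\subseteq K_0[u]$ is spanned by the $fu^n$ with
$n\ge0$ and $\dv f+nD\ge0$. For $\Q$-divisors with $D_++D_-\le0$, the
graded ring $A_0[D_+,D_-]\subseteq K_0[u,u^{-1}]$ is spanned by the
$fu^{\pm n}$ with $n\ge0$ and $\dv f+nD_\pm\ge0$. The zero function has
order $+\infty$ at every point.

We write $d(A_{\ge0})$ for the least $m>0$ such that $A_{m+n}=A_mA_n$
for all $n\ge0$. For coprime integers $d\ge1$ and $e$ we put
$$
R_{d,e}=\C[v,v^{-1},z],\qquad \deg v=d,\quad \deg z=-e .
$$
\end{nota}

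\begin{prop}\label{slice}
Let $(A,\p)$ be a pair and let $e=\deg\p$.
\begin{enumerate}
\item[(a)] If $\ker\p\subseteq A_0$, then the pair is of fiber type and
$e=-1$.
\item[(b)] Otherwise the pair is horizontal, and there are homogeneous
elements $v\in A$ and $z\in A[v^{-1}]$ such that $d=\deg v$ is positive
and prime to $e$, and
$$
A[v^{-1}]=\C[v,v^{-1},z]=R_{d,e},\qquad \p=\p/\p z .
$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be the set of nonzero homogeneous elements of $\ker\p$. The
extension of $\p$ to $S^{-1}A$ is locally nilpotent. Its kernel
$F=S^{-1}\ker\p$ is a graded ring in which all nonzero homogeneous
elements are units.

Choose a homogeneous $h\in A$ with $\p h\ne0=\p^2h$ and put $z=h/\p h$.
Then $\p z=1$ and $\deg z=-e$. If we apply $\p^m$ to a polynomial in
$z$ of degree $m$ over $F$, we get $m!$ times its leading coefficient.
So $z$ is transcendental over $F$. Since $\p$ maps $F[z]$ onto itself,
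$\p f\in F[z]$ implies $f\in F[z]$ for $f\in S^{-1}A$. By local
nilpotency,
$$
S^{-1}A=F[z].
$$
In particular $F$ has transcendence degree $1$ over $\C$.

(a) Here $F=F_0$, so the degrees occurring in $F[z]$ are the
nonnegative multiples of $-e$. Our assumptions on the grading give
$e=-1$. Thus $A_{<0}=0$ and $A_0=A\cap F=\ker\p\ne\C$.

(b) Let $v\in F$ be a nonzero homogeneous element of least positive
degree $d$. Then $F=F_0[v,v^{-1}]$ is a Laurent polynomial ring over
the field $F_0$, and $F_0=\C$ by transcendence degree. Hence
$A_0\cap\ker\p=\C$, so the pair is horizontal. Moreover
$S^{-1}A=\C[v,v^{-1},z]$, and $\gcd(d,e)=1$ as the grading is
effective.

The set $S$ contains an element of positive degree. This is clear if
$A_{<0}=0$. In the hyperbolic case $e\ge0$, and we take the last
nonzero term of $f,\p f,\p^2f,\dots$, where $f\ne0$ is homogeneous of
positive degree. All elements of $S$ have the form $cv^i$ with
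$c\in\C^*$ and $i\in\Z$. Thus $A$ contains a positive power of $v$. By
normality $v\in A$, and so $S^{-1}A=A[v^{-1}]$.
\end{proof}

\section{Classification of pairs}

From now on we regard a horizontal pair as embedded in $R=R_{d,e}$ by
Proposition \ref{slice}(b). Thus $v\in A$, and $A$ is integrally closed
in its fraction field $K:=\C(v,z)$.

\subsection{Elliptic case}

\begin{thm}[{\cite[Theorem 3.3]{FZ3}}]\label{ell}
For every elliptic pair there are coprime integers $p\ge0$ and $r\ge1$
such that
$$
A=\C[X,Y]^{\Z_r},\qquad \p=X^p\,\p/\p Y .
$$
Here $X$ and $Y$ are homogeneous of positive rational degrees, and an
$r$-th root of unity $\zeta$ acts by $(X,Y)\mapsto(\zeta X,\zeta^pY)$.
\end{thm}

\begin{proof}
Choose finitely many homogeneous generators of $A$ of positive degree.
As $\p\ne0$, some monomials $v^iz^j$ with $j>0$ occur in them. Let
$p/r$, in lowest terms with $r>0$, be the least value of $i/j$ on these
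monomials. Put $X=v^{1/r}$ and $Y=X^pz$, so that
$v^iz^j=X^{ri-pj}Y^j$. Then $R=\C[X,X^{-1},Y]^{\Z_r}$ and
$\p=X^p\,\p/\p Y$. A monomial $v^i$ in a generator has $i>0$, so the
choice of $p/r$ gives
$$
A\subseteq B:=\C[X,Y]^{\Z_r}\subseteq K .
$$
Some generator $g$ contains a pure power $Y^j$ with $j>0$. Hence
$\deg Y>0$. Since also $\deg X=d/r>0$, the homogeneous polynomial $g$
is monic in $Y$ up to a constant factor. So $Y$ is integral over
$\C[X,g]$, while $X^r=v\in A$. Therefore $B$ is integral over $A$, and
$A=B$. Finally $p\ge0$, because $\p(Y^r)=rX^pY^{r-1}$ lies in $A$.
\end{proof}

\subsection{Two lemmas}

\begin{nota}\label{coord}
Let $R=R_{d,e}$ and $\p=\p/\p z$. Define integers $e'$ and $k$ by
$0\le e'<d$ and $ee'-kd=1$, and put
$$
t=v^ez^d,\quad u=v^{-k}z^{-e'},\qquad\text{so that}\qquad
v=t^{e'}u^d,\quad z=t^{-k}u^{-e}.
$$
Then $K=\C(t,u)$, $\deg t=0$ and $\deg u=1$. Since $d$ and $e$ are
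coprime,
\begin{equation}\label{Rnd}
R_0=\C[t]\qquad\text{and}\qquad R_{nd}=v^n\,\C[t]\quad(n\in\Z).
\end{equation}
From $z\,\p t=d\cdot t$ and $z\,\p u=-e'u$ we get
\begin{equation}\label{der}
\p=t^ku^e\Bigl(d\cdot t\frac{\p}{\p t}-e'\cdot u\frac{\p}{\p u}\Bigr).
\end{equation}
Let $L=\Spec\C[z]$ be the line $v=1$, which is an orbit of $\C_+$. The
function $t$ restricts to the map $\pi:L\to\A^1_\C=\Spec\C[t]$,
$b\mapsto b^d$. An element $h=f(t)u^n$ with $f\in\C(t)$ restricts to
$$
\bar h=f(z^d)\,z^{-e'n}\in\C(z),
$$
and $\p h$ restricts to the ordinary derivative $\bar h'$. We put
$D_+=-\frac{e'}{d}[0]$. Then
\begin{equation}\label{div}
\dv\bar h=\pi^*(\dv f+nD_+).
\end{equation}
\end{nota}

\begin{lem}\label{model}
An element $h=f(t)u^n$ lies in $R$ if and only if $\dv\bar h\ge0$. In
particular $R_{\ge0}=R_0[D_+]$. Moreover $d(R_{\ge0})=d$.
\end{lem}

\begin{proof}
If $h\in R$ then $\bar h$ is a polynomial. Conversely, if $\bar h$ is a
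polynomial then $f$ is a linear combination of powers $t^i$ with
$di\ge e'n$, and for these $t^iu^n=v^{ei-kn}z^{di-e'n}\in R$. As
$R_n\subseteq\C(t)u^n$, the second claim follows from \eqref{div}.

We have $R_{d+n}=vR_n=R_dR_n$ for all $n$. If $m>0$ and
$R_{m+n}=R_mR_n$ for all $n\ge0$, then $v^m\in R_{md}=(R_m)^d$. Hence
$R_m\not\subseteq zR$, which means that $d$ divides $m$.
\end{proof}

\begin{lem}\label{plus}
If a horizontal pair $(A,\p)$ is not elliptic, then
$A_{\ge0}=R_{\ge0}$. In particular $d=d(A_{\ge0})$, and $v$ generates
the $A_0$-module $A_d$.
\end{lem}

\begin{proof}
We first check that $A_0\ne\C$ in the hyperbolic case as well. Take
$0\ne h\in A_{-m}$ with $m>0$. If $h^dv^m\in A_0$ is constant, then $v$
is a unit and $A=R$, so that $t\in A_0$.

Thus $A$ contains a nonconstant polynomial in $t$, and $t\in A$ by
normality. For $h\in R_n$ with $n\ge0$ we have
$h^d\in v^n\C[t]\subseteq A$ by \eqref{Rnd}, so $h\in A$. The remaining
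claims follow from Lemma \ref{model} and \eqref{Rnd}.
\end{proof}

\subsection{Parabolic case}

For coprime $d\ge1$ and $e\ge0$, let $P_{d,e}$ denote the ring
$R_{\ge0}=R_0[-\frac{e'}{d}[0]]$ with the derivation \eqref{der}. This
is the parabolic $(d,e)$-pair of \cite{FZ3}.

\begin{thm}[{\cite[Theorem 3.16]{FZ3}}]\label{par}
A horizontal parabolic pair $(A,\p)$ has degree $e\ge0$ and is
isomorphic to $P_{d,e}$, where $d=d(A)$.
\end{thm}

\begin{proof}
Lemma \ref{plus} gives $A=R_{\ge0}$ and $d=d(A)$. Since
$0\ne\p t\in A_e$, we have $e\ge0$.
\end{proof}

For completeness we include the pairs of fiber type, where the argument
of \cite{FZ3} is already short. The statement refers to the fact that
the ring of any parabolic pair has the form $A_0[D]$ for a $\Q$-divisor
$D$ on the smooth curve $\Spec A_0$ \cite[Theorem 3.2]{FZ1}. We use this
fact nowhere else.

\begin{thm}[{\cite[Theorem 3.12]{FZ3}}]\label{fib}
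The derivations of fiber type on $A=A_0[D]$ are exactly the
$\varphi\,\p/\p u$ with $0\ne\varphi\in K_0$ and $\dv\varphi\ge D$.
\end{thm}

\begin{proof}
A derivation of fiber type kills $K_0$ and has degree $-1$ by
Proposition \ref{slice}. So it equals $\varphi\,\p/\p u$ for some
$\varphi\in K_0$. Any derivation of this form is locally nilpotent on
$K_0[u]$ and sends $fu^n$ to $n\varphi fu^{n-1}$. Now
$$
\dv(\varphi f)+(n-1)D=(\dv f+nD)+(\dv\varphi-D).
$$
The first bracket is effective when $fu^n\in A$. At any given point it
vanishes for a suitable $fu^n\in A$ with $n>0$. Hence $A$ is stable if
and only if $\dv\varphi\ge D$.
\end{proof}

\subsection{Hyperbolic case}

\begin{nota}\label{hyp}
We keep Notation \ref{coord}, with $e\ge0$. Given a $\Q$-divisor $D_-$
on $\A^1_\C$ with $D_++D_-\le0$, put
$$
B=R_0[D_+,D_-]\qquad\text{and}\qquad E=-\pi^*(D_++D_-)\ge0 .
$$
For $h=fu^n$, formula \eqref{div} gives
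$\pi^*(\dv f-nD_-)=\dv\bar h+nE$. Hence
\begin{equation}\label{Bn}
B_n=\{h\in R_n\mid \dv\bar h+nE\ge0\}\qquad\text{for all }n\in\Z .
\end{equation}
Indeed, by Lemma \ref{model} the inequality holds on all of $R_n=B_n$
if $n\ge0$, and it forces $h\in R$ if $n<0$. Choose $N>0$ such that
$ND_-$ is integral, and $q\in\C(t)$ with $\dv q=-ND_-$. Then
$$
g:=qu^{-N}\in B_{-N}\qquad\text{and}\qquad \dv\bar g=NE .
$$
\end{nota}

\begin{lem}\label{key}
\begin{enumerate}
\item[(a)] The ring $B$ is the integral closure of $\C[t,v,g]$ in $K$.
In particular it is normal and of finite type, with fraction field $K$.
\item[(b)] We have $\p(B)\subseteq B$ if and only if $eE(b)\ge1$ for
every $b\in L$ with $E(b)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $b\in L$, Gauss' lemma shows that
$$
\nu_b\Bigl(\sum_n h_n\Bigr)=\min_n\bigl(\ord_b\bar h_n+nE(b)\bigr),
\qquad h_n\in\C(t)u^n,
$$
is a valuation on $\C(t)[u,u^{-1}]$. By \eqref{Bn}, $B$ is cut out of
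the normal ring $R$ by the conditions $\nu_b\ge0$. So $B$ is integrally
closed in $K$, and it contains $t$, $v$ and $g$.

Let $h\in B_n$. If $n\ge0$, then $h^d\in v^n\C[t]$. If $n<0$, then
$h^Ng^n$ has degree $0$, and its divisor on $L$ is
$N(\dv\bar h+nE)\ge0$. Thus $h^N\in g^{-n}\C[t]$ by Lemma \ref{model}.
In both cases $h$ is integral over $\C[t,v,g]$. The last assertion
follows because $K$ is a finite extension of $\C(t,v)$.

(b) Let $h\in B_n$. Since $\p h\in R_{n+e}$, the inequality in
\eqref{Bn} for $\p h$ can fail only at a point $b$ with $E(b)>0$. There
we have
$$
\ord_b\bar h'+(n+e)E(b)\ \ge\
\bigl(\ord_b\bar h+nE(b)\bigr)+\bigl(eE(b)-1\bigr),
$$
with equality if $\bar h(b)=0$. The first bracket is nonnegative, so
the condition is sufficient. For $h=g$ the first bracket is zero and
$\bar g(b)=0$, so the condition is necessary.
\end{proof}

We can now prove the main theorem.

\begin{thm}[{\cite[Theorem 3.22]{FZ3}}]\label{main}
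{\rm (a)} Let $(A,\p)$ be a hyperbolic pair, $d=d(A_{\ge0})$ and
$e=\deg\p$. Then $A_0=\C[t]$ and $A=A_0[D_+,D_-]$, for suitable $t$,
$u$ and $\Q$-divisors $D_\pm$ on $\A^1_\C$ with $D_++D_-\le0$, in such
a way that:
\begin{enumerate}
\item[(i)] $D_+=-\frac{e'}{d}[0]$, where $0\le e'<d$ and
$ee'\equiv1\bmod d$;
\item[(ii)] at every point $a$ of the support of $D_++D_-$,
$$
-\frac{1}{D_+(a)+D_-(a)}\le
\begin{cases} de&\text{if }a=0,\\ e&\text{if }a\ne0;\end{cases}
$$
\item[(iii)] $\p$ is given by \eqref{der}, where $k=(ee'-1)/d$.
\end{enumerate}

{\rm (b)} Conversely, let $d\ge1$, $e\ge0$ and $D_\pm$ satisfy
$D_++D_-\le0$, {\rm (i)} and {\rm (ii)}, and let $A_0=\C[t]$. Then
\eqref{der} makes $A=A_0[D_+,D_-]$ into a hyperbolic pair with
$d(A_{\ge0})=d$. Every homogeneous locally nilpotent derivation of $A$
of degree $e$ is a constant multiple of \eqref{der}.

{\rm (c)} Two pairs as in {\rm (b)} are isomorphic if and only if they
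have the same $d$ and $e$ and an automorphism of $P_{d,e}$ carries one
divisor $D_-$ to the other. Thus the isomorphism classes of hyperbolic
pairs correspond bijectively to those of the data $(P_{d,e},D_-)$ with
$D_++D_-\le0$ and {\rm (ii)}. The automorphisms of $P_{d,e}$ induce on
$\A^1_\C$ exactly the maps $t\mapsto\alpha^e(t+\beta)$, where
$\alpha\in\C^*$, $\beta\in\C$, and $\beta=0$ if $d>1$.
\end{thm}

\begin{proof}
(a) By Proposition \ref{slice} and Lemma \ref{plus} we have
$R_{\ge0}\subseteq A\subseteq R=R_{d,e}$ and $\p=\p/\p z$. With $t$,
$u$ and $D_+$ as in Notation \ref{coord}, (i) and (iii) hold.

Write $A=R_{\ge0}[h_1,\dots,h_l]$ with $0\ne h_i\in A_{-m_i}$ and
$m_i>0$, and let $N>0$ be a common multiple of $d$ and the $m_i$. Then
$A_{-N}$ is a nonzero $\C[t]$-submodule of $R_{-N}=v^{-N/d}\C[t]$. So
it is generated by one element $g=qu^{-N}$, where $q\in\C(t)$. Put
$D_-=-\frac1N\dv q$. As $g\in R$, formula \eqref{div} gives
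$D_++D_-\le0$, and we are in the setting of Notation \ref{hyp}.

We have $h_i^{N/m_i}\in\C[t]g\subseteq B$, so $h_i\in B$ by the
normality of $B$. Therefore
$$
\C[t,v,g]\subseteq A\subseteq B .
$$
Since $A$ is integrally closed in $K$, Lemma \ref{key}(a) gives $A=B$.
Finally,
$$
E(0)=-d\,(D_++D_-)(0),\qquad E(b)=-(D_++D_-)(b^d)\quad(b\ne0),
$$
so (ii) is precisely the condition of Lemma \ref{key}(b).

(b) Here $A$ is the ring $B$ of Notation \ref{hyp}. By Lemma \ref{key}
it is normal, of finite type, and stable under $\p=\p/\p z$, which is
locally nilpotent on $R$. Also $A_{\ge0}=R_{\ge0}$, $g\in A$ and
$\p t\ne0$. So $(A,\p)$ is a hyperbolic pair, with $d(A_{\ge0})=d$ and
$A[v^{-1}]=R$.

Let $\tilde\p\ne0$ be another homogeneous locally nilpotent derivation
of degree $e$, and let $\tilde v,\tilde z$ be the elements attached to
$(A,\tilde\p)$ by Proposition \ref{slice}. By Lemma \ref{plus},
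$\tilde v$ generates $A_d=v\,\C[t]$, so it is a constant multiple of
$v$. Hence $\tilde z\in R$ and $\tilde\p v=0$, and thus
$\tilde\p=c\,\p$ with $c=\tilde\p z\in R_0$. Evaluating at $\tilde z$
gives $1=c\,\p\tilde z$ in $R_0=\C[t]$. So $c$ is a constant.

(c) An isomorphism between two of these pairs preserves $d$ and $e$. It
restricts to an automorphism of $P_{d,e}$, and is determined by this
restriction since $\Frac R_{\ge0}=K$.

Let $\phi$ be any automorphism of $P_{d,e}$. It multiplies the
generator $v$ of $R_d$ by a constant, and so extends to $R$. Then
$\phi(z)-z$ has degree $-e$ and lies in $\ker\p=\C[v,v^{-1}]$. Hence
$$
\phi(v)=\alpha v,\qquad \phi(z)=z+\beta v^{-e},
$$
with $\beta=0$ if $d>1$. Conversely, these formulas always define an
automorphism of $P_{d,e}$. It induces the map
$\tau:t\mapsto\alpha^e(t+\beta)$, and $\tau^*D_+=D_+$.

In Notation \ref{hyp} take $N$ divisible by $d$. Then $g=P(t)v^{-N/d}$
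with $\dv P=-N(D_++D_-)$, and $\phi(g)$ is a constant multiple of
$P(\tau(t))v^{-N/d}$. By Lemma \ref{key}(a), $\phi$ maps
$R_0[D_+,D_-]$ onto $R_0[D_+,\tau^*D_-]$. It remains to note that the
subring $B$ of $R$ determines $E$, and so $D_-$. Indeed, $E(b)$ is the
minimum of $\frac1m\ord_b\bar h$ over all $m>0$ and $h\in B_{-m}$,
attained at $g$.
\end{proof}

\section{Applications}

\begin{cor}[{\cite[Corollary 3.23]{FZ3}}]\label{exist}
Let $A$ be a graded ring as in Definition \ref{pair}, with
$A_{<0}\ne0$. Then $A$ has a nonzero homogeneous locally nilpotent
derivation of positive degree exactly when $A\cong A_0[D_+,D_-]$ with
$A_0=\C[t]$ and $D_+$ integral outside at most one point.
\end{cor}

\begin{proof}
Necessity is contained in Theorem \ref{main}(a). For sufficiency, note
that replacing $u$ by $fu$ with $f\in\C(t)^*$ replaces $D_\pm$ by
$D_\pm\pm\dv f$. After such a change and a translation of $t$ we have
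$D_+=-\frac{e'}{d}[0]$ with $0\le e'<d$ and $\gcd(e',d)=1$. Condition
(ii) holds for all large $e$ with $ee'\equiv1\bmod d$, and Theorem
\ref{main}(b) applies.
\end{proof}

The cyclic covering used in \cite{FZ3} can be recovered from Lemma
\ref{key}(a).

\begin{cor}[{\cite[Corollary 3.30]{FZ3}}]\label{equations}
Let $(A,\p)$ be as in Theorem \ref{main}(a), take any $N$ and $q$ as in
Notation \ref{hyp}, and put $Q(s)=q(s^d)s^{e'N}\in\C[s]$. Let $A'$ be
the normalization of $\C[s,w,y]/(w^Ny-Q(s))$, with $\Z_d$ acting by
$(s,w,y)\mapsto(\zeta s,\zeta^{e'}w,y)$. Then $A\cong(A')^{\Z_d}$, and
$\p$ is the restriction of the derivation $w^e\,\p/\p s$ of $\C(s,w)$.
\end{cor}

\begin{proof}
Put $s=t^{1/d}$ and $w=s^{e'}u$. Then $v=w^d$, $z=sw^{-e}$ and
$g=Q(s)w^{-N}$. The field $\C(s,w)$ is Galois over $K$, with group
$\Z_d$ acting as stated. Setting $y=g$ identifies $A'$ with the
integral closure of $\C[t,v,g]$ in $\C(s,w)$. By Lemma \ref{key}(a),
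$(A')^{\Z_d}=A'\cap K=A$. The derivation $w^e\,\p/\p s$ kills $v$ and
sends $z$ to $1$, so it restricts to $\p$.
\end{proof}

\section{Concluding remarks. An example}

\begin{rems}
1. In \cite{FZ3}, Theorem \ref{main} rests on the existence of DPD
presentations and their behavior under cyclic coverings \cite{FZ1}, on
the theorems of Seidenberg \cite{Se} and Vasconcelos \cite{Va}, which
lift a locally nilpotent derivation to a normalization, and on the
parabolic classification, which is itself obtained on a covering. The
elliptic case uses in addition the result of \cite{FZ2} that $V$ is a
cyclic quotient of the plane. None of these results enters the proofs
of Theorems \ref{ell}, \ref{par} and \ref{main} above. All that is left
of the covering is the map $\pi$, whose ramification at $0$ explains
the factor $d$ in condition (ii).

2. The last assertion of \cite[Theorem 3.22]{FZ3} does not spell out
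when two data $(P_{d,e},D_-)$ are to be identified. Some identification
is necessary: for $d=e=1$ the divisors $D_-=-[0]$ and $D_-=-[1]$ give
isomorphic pairs. Theorem \ref{main}(c) makes it explicit.
\end{rems}

\begin{exa}
The proof also computes $D_\pm$ from equations. Consider Bertin's
surface $x^my=x+\xi^n$ with $m,n\ge2$ (cf.\ \cite[Example 5.5]{FZ3}),
where $x$, $y$, $\xi$ have degrees $n$, $-n(m-1)$, $1$, and
$$
\p x=0,\qquad \p\xi=x^m,\qquad \p y=n\xi^{n-1}.
$$
Here $v=x$ and $z=\xi/x^m$, so that $d=n$, $e=mn-1$ and $e'=n-1$. Every
element of negative degree is divisible by $y$. We may therefore take
$N=n(m-1)$ and $g=y$, and setting $x=1$ gives $\bar g=1+z^n$. Hence
$$
D_+=-\frac{n-1}{n}[0],\qquad D_++D_-=-\frac{1}{n(m-1)}[-1].
$$
Conditions (i) and (ii) read $e\equiv-1\bmod n$ and $e\ge n(m-1)$. The
least solution is $mn-1$, the degree of $\p$.
\end{exa}

\end{document}
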